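# A short proof, and a correction, of the Hamming bound for covariate assisted screening and estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the regression model $Y=X\beta+z$ with rare and weak signals, Ke, Jin and Fan (2014) proposed a screen and clean method, CASE, for Gram matrices that become sparse after linear filtering. Their main theorem bounds its Hamming risk by the minimax rate. We give a short, self-contained proof. An averaging identity shows that patching recovers the information lost by filtering, and the rest is a deterministic argument followed by one union bound.

The printed theorem needs a correction. We exhibit a design that meets all its hypotheses, for which the printed bound tends to $0$ while the risk grows like a power of $p$. Under the original hypotheses, we prove the bound for the original procedure with one extra term, whose exponent is sharp. If CASE screens on the graph it already uses for cleaning, the extra term vanishes and the printed bound holds for the whole class of designs.

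**Keywords.** Hamming distance, linear filtering, patching, rare and weak signals, screen and clean, variable selection.

## 1. Introduction

We observe
$$
Y=X\beta+z,\qquad z\sim N(0,I_n), \tag{1.1}
$$
where $X$ has columns $x_1,\dots,x_p$ of unit length, and we wish to recover the signs of the sparse vector $\beta$. The signals are too weak for exact recovery to be the right goal, so we count the expected number of wrong signs. The Gram matrix $G=X'X$ may have slowly decaying rows, but $DG$ has summable rows for some finite-order linear filter $D$.

### 1.1. Earlier work

Screen and clean methods are due to Wasserman and Roeder (2009). Ji and Jin (2012) showed that univariate screening followed by cleaning attains the minimax Hamming rate for certain designs. Jin, Zhang and Zhang (2014) treated sparse Gram matrices by screening the small connected subgraphs of a graph built from $G$.

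Ke, Jin and Fan (2014), henceforth KJF, extended this to the present setting. Their method, CASE, filters the data and then *patches* each small model with nearby filtered observations. Their Theorem 2.2 states, in the notation of Section 2, that
$$
\sup_\mu H_p(\hat\beta^{\rm case})\le L_p\Big[p^{1-(m+1)\vartheta}+\sum_{j=1}^p p^{-\rho_j^*}\Big]+o(1). \tag{1.2}
$$
The proof is in their supplement, and we know of no later one. As outlined in their main text, it rests on a sure screening property, a separable after screening property, and an analysis of the Fisher information through the null space of the filter.

### 1.2. Objective, and a correction

Our objective is a simple proof of (1.2). In the generality printed, however, (1.2) is false. Two strongly correlated variables can be nonadjacent in the screening graph, because that graph is built after filtering. Their signals may then cancel in every test. We prove the following.

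- For the original procedure, under the original hypotheses, (1.2) holds with an extra term that counts such *hidden pairs* (Theorem 2.1).
- If the screening step uses the graph of the cleaning step, (1.2) holds as printed, with no further hypothesis. It also holds for the original procedure in two broad cases (Corollary 2.1).
- The extra term cannot be dropped, and its exponent cannot be improved (Proposition 2.1).

### 1.3. Where the simplification comes from

- *Patching is averaging.* A product of Cesàro means approximates each column of $X$ by nearby filtered columns. This replaces the null space and Fisher information analysis. The device comes from the proof of the mean ergodic theorem [Riesz (1938)].
- *One event controls both steps.* Near index $j$, the signal count and the noise level combine into a single number. If it is below the local exponent, then separability, sure screening and correct cleaning follow deterministically. Probability enters only in the last paragraph of the proof, and connected subgraphs are never counted.

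The division of the argument into these three properties is due to Jin, Zhang and Zhang (2014) and KJF. Lemmas A.1 and A.3 below are, in substance, calculations from that line of work, and we prove them again. Lemma A.2 uses an elementary bounded-size form of the inverse decay principle of Jaffard (1990). No result from these papers is used in our proofs.

### 1.4. Content and notation

Section 2 states the results and Section 3 discusses them. Section A proves the upper bound, and Section B proves the remaining claims.

Write $[p]=\{1,\dots,p\}$ and $S=\{k:\beta_k\ne0\}$. For $A\subset[p]$, $\beta_A$ is $\beta$ with the entries outside $A$ set to zero, and $X_A$ consists of the columns indexed by $A$. Superscripts denote subvectors and submatrices, and $\|\cdot\|$ is the Euclidean or spectral norm. The least eigenvalue among the $k\times k$ principal submatrices of $\Omega$ is $\lambda_k^*(\Omega)$. As in KJF, $L_p$ is a generic factor of size $p^{o(1)}$. Constants $C$ depend only on the fixed parameters of Section 2.

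## 2. Main results

Sections 2.1–2.3 recall the setting and the procedure of KJF, and state the patching lemma. Section 2.4 gives the upper bound, and Section 2.5 the counterexample.

### 2.1. Rare and weak model and regularity conditions

Fix $\vartheta\in(0,1)$, $r>0$, $a>1$ and an integer $m\ge1$. Let $\tau_p=\sqrt{2r\log p}$ and $\beta_k=b_k\mu_k$. Here $\tau_p\le|\mu_k|\le a\tau_p$, and the $b_k$ are i.i.d. Bernoulli$(p^{-\vartheta})$, independent of $z$. The risk is
$$
H_p(\hat\beta)=\sum_{j=1}^p \mathbb P\big(\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j\big).
$$
For $V_0,V_1\subset[p]$, let $\varpi^*(V_0,V_1)$ be the minimum of $\|X(\theta^{(1)}-\theta^{(0)})\|^2$. The minimum is over pairs with different sign vectors, with supports $V_0$ and $V_1$, and with nonzero entries of magnitude in $[1,a]$. Put
$$
\Psi(n_0,n_1,w)=\vartheta\max\{n_0,n_1\}+\frac{[(w-|n_1-n_0|\vartheta)_+]^2}{4w},
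$$
where the fraction is $0$ at $w=0$. As a function of $w$, $\Psi$ is nondecreasing and $\frac14$-Lipschitz. The exponents in (1.2) are
$$
\rho_j^*=\min_{(V_0,V_1):\,j\in V_0\cup V_1}\Psi\big(|V_0|,|V_1|,r\varpi^*(V_0,V_1)\big).
$$

Fix a filter $\eta=(\eta_0,\dots,\eta_h)'$ with $\eta_0=1$. Let $D(i,k)=\eta_{k-i}$ for $0\le k-i\le h$, and $D(i,k)=0$ otherwise. Set
$$
d=DX'Y,\qquad B=DG,\qquad H=DGD',\qquad \varphi(u)=\sum_{l=0}^h\eta_lu^l .
$$
Let $g$ be the least integer that is at least $\max\{(\vartheta+r)^2/(2\vartheta r),m\}$. We assume the following for large $p$, with positive constants.

- **(C1)** $|G(i,k)|\le A_1(1+|i-k|)^{-\gamma}$, and $\lambda_k^*(G)\ge c_0$ for $k\le g$.
- **(C2)** $|B(i,k)|\le A_0(1+|i-k|)^{-\alpha}$, where $\alpha>1$.
- **(C3)** If $|V_0\cup V_1|\le g$, dropping the upper bound $a$ does not change $\varpi^*(V_0,V_1)$.
- **(RCA)** Every root of $\varphi$ has modulus at least $1$.
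- **(RCB)** $\lambda_k^*(H)\ge c_1k^{-\kappa}$ for all $k$.

These are the hypotheses of KJF's theorem. Condition (C3) is the content of their standing assumption $a>a_g^*(G)$. They also require $B(i,i)\le1$, which we do not need.

### 2.2. Projections and patching

Put $x_i=0$ for $i>p$, and $w_i=\sum_l\eta_lx_{i+l}$. Then
$$
d_i=w_i'Y,\qquad B(i,k)=w_i'x_k,\qquad H(i,k)=w_i'w_k.
$$
Let $\Pi_P$ be the orthogonal projection onto $\operatorname{span}\{w_i:i\in P\}$. For all $v,\tilde v\in\mathbb R^n$,
$$
v'\Pi_P\tilde v=\big((DX'v)^P\big)'(H^{P,P})^{-1}(DX'\tilde v)^P. \tag{2.1}
$$

**Lemma 2.1 (Patching).** *Under (C1) and RCA there are numbers $\Delta(\ell)$, independent of $p$ and tending to $0$ as $\ell\to\infty$, with the following property. If $\xi$ has at most $g$ nonzero entries, and $P$ contains every index within distance $\ell$ of its support, then*
$$
\|X\xi-\Pi_PX\xi\|\le\Delta(\ell)\,\|X\xi\| .
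$$

### 2.3. CASE and its tuning parameters

For $I\subset[p]$, let $I^{ps}$ and $I^{pe}$ be the sets of indices within distance $\ell^{ps}$ and $\ell^{pe}$ of $I$. CASE uses two graphs on $[p]$.

- The graph of strong dependence $\mathcal G^*$ joins $i$ and $k$ if one of $|B(i,k)|$, $|B(k,i)|$, $|H(i,k)|$ is at least $\delta$. The case $i=k$ is allowed.
- The expanded graph $\mathcal G^+$ joins $i$ and $k$ if $\mathcal G^*$ joins a node of $\{i\}^{pe}$ to a node of $\{k\}^{pe}$.

We allow any *screening graph* $\mathcal G$ with $\mathcal G^*\subset\mathcal G\subset\mathcal G^+$. The procedure of KJF is the case $\mathcal G=\mathcal G^*$.

**PS-step.** Start with $\mathcal U=\emptyset$. Visit the $\mathcal G$-connected sets $I$ with $|I|\le m$ in order of size, breaking ties lexicographically. At $I$, put $N=I\cap\mathcal U$ and $F=I\setminus N$, and move on if $F=\emptyset$. Let $M$ be the orthogonal projection onto $\operatorname{span}(\Pi_{I^{ps}}X_I)\ominus\operatorname{span}(\Pi_{I^{ps}}X_N)$. Add $F$ to $\mathcal U$ if
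$$
T(F,N):=\|MY\|^2>2q(F,N)\log p .
$$

**PE-step.** Set $\hat\beta_j=0$ outside the final set $\mathcal U$. On each $\mathcal G^+$-component $I$ of $\mathcal U$, let $\hat\beta_I$ be any minimizer of
$$
\tfrac12\|\Pi_{I^{pe}}(Y-X\theta)\|^2+\vartheta\log p\cdot\|\theta\|_0
$$
over vectors $\theta$ supported in $I$ whose nonzero entries have magnitude at least $\tau_p$.

By (2.1), these are KJF's test statistic and objective, with their choices $u^{pe}=\sqrt{2\vartheta\log p}$ and $v^{pe}=\tau_p$.

We take $\ell^{ps}$ to be a constant with $\Delta(\ell^{ps})\le1/2$, and we require
$$
\delta\to0,\qquad 1/\delta\le L_p,\qquad \ell^{pe}\to\infty,\qquad (\ell^{pe})^{\kappa+1}\delta^{2-2/\alpha}\to0. \tag{2.2}
$$
This includes KJF's choice $\delta=1/\log p$ and $\ell^{pe}=(\log p)^\nu$ with $0<\nu<(1-1/\alpha)/(\kappa+1/2)$.

For the thresholds, write $I=F\cup N$. Let $\omega(F,N)$ and $\tilde\omega(F,N)$ be the minima of $\|X\xi\|^2$ and $\|\Pi_{I^{ps}}X\xi\|^2$ over vectors $\xi$ supported in $I$ with $|\xi_k|\ge1$ on $F$. Put
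$$
\psi(F,N)=\Psi\big(|N|+\lfloor|F|/2\rfloor,\ |N|+\lceil|F|/2\rceil,\ r\omega(F,N)\big).
$$
For a constant $q_0>0$, we require
$$
q(F,N)\ge q_0,\qquad \vartheta|I|+\Big[\big(\sqrt{r\tilde\omega(F,N)}-\sqrt{q(F,N)}\big)_+\Big]^2\ge\psi(F,N). \tag{2.3}
$$
KJF's condition $q_0\le q\le q^*(F,N)$ is (2.3) with $q|F|$ under the second root, so it implies (2.3). Their recommended choice $q(F,N)=\tilde q|F|$, with $0<\tilde q<c_0r/4$, satisfies (2.3) when $\ell^{ps}$ is large; see Section B.1.

### 2.4. Upper bound and optimality of CASE

Fix any sequence $\delta'\to0$ with $\delta'\ge\delta$.

**Definition 2.1.** A pair $(k,l)$ of distinct nodes is *hidden* if $k$ and $l$ are not adjacent in $\mathcal G$, but $|B(i,l)|\ge\delta'$ for some $i\in\{k\}^{ps}$. Let $\Lambda_p$ be the number of hidden pairs.

**Theorem 2.1.** *Assume (C1)–(C3), RCA and RCB, and tune CASE as in Section 2.3. Then, as $p\to\infty$,*
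$$
\sup_\mu H_p(\hat\beta^{\rm case})\le L_p\Big[p^{1-(m+1)\vartheta}+\sum_{j=1}^pp^{-\rho_j^*}+\Lambda_p\,p^{-2\vartheta}\Big].
$$

**Corollary 2.1.** *Under the same assumptions, (1.2) holds, even without its $o(1)$ term, in each of the following cases:*

- *(a) $\mathcal G=\mathcal G^+$.*
- *(b) $\mathcal G=\mathcal G^*$, and the least distance between distinct nonadjacent nodes tends to infinity.*
- *(c) $\mathcal G=\mathcal G^*$ and $r\le(3+2\sqrt2)\vartheta$.*

The graph $\mathcal G^+$ has degrees at most $L_p$, so in case (a) the PS-step still performs at most $L_pp$ tests.

The adjacency condition in (b) holds if $\eta=(1,-1)'$ and $G(i,k)=\varrho_{|i-k|}$ for a fixed, strictly decreasing sequence $\varrho_l$. Indeed, $B(i,i+l)=\varrho_l-\varrho_{l-1}\ne0$ for each $l\ge1$, while $\delta\to0$. The autocorrelations of the FARIMA$(0,\phi,0)$ process are of this kind.

KJF's Theorem 2.1 and Lemma 2.4 give the minimax lower bound $L_p\sum_jp^{-\rho_j^*}$. So in cases (a)–(c), CASE is rate optimal once $(m+1)\vartheta\ge\max_j\rho_j^*$.

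### 2.5. Necessity of the extra term

**Proposition 2.1.** *Let $\vartheta=2/5$, $m=2$, $\eta=(1,-2,1)'$, $0<\lambda\le1/100$ and $r=5/\lambda$, and let $a$ be large. There are designs satisfying (C1)–(C3), RCA, RCB and $B(i,i)\le1$, with $\rho_j^*\ge5/4$ for all $j$, that have the following property. For every $q_0>0$, every sufficiently large constant $\ell^{ps}$, and all thresholds $q(F,N)\ge q_0$, CASE with $\mathcal G=\mathcal G^*$ satisfies*
$$
\sup_\mu H_p(\hat\beta^{\rm case})\ge c\,p^{1-2\vartheta-10\lambda}
$$
*for some $c>0$ and all large $p$.*

For $\lambda=1/100$ the risk is at least $cp^{1/10}$, whereas the right side of (1.2) tends to $0$. These designs have $\Lambda_p=O(p)$. Letting $\lambda$ decrease shows that the exponent $2\vartheta$ in Theorem 2.1 cannot be increased.

## 3. Discussion

Patching lets a small model see signals adjacent to its patch, and not only those adjacent to the model itself. The PE-step accounts for this by working on $\mathcal G^+$. The original PS-step does not, and this is the only source of the extra term. Adding just the hidden pairs to $\mathcal G^*$ would also remove it.

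Our counterexample has $m=2$. We have not determined whether a larger $m$ with small thresholds always removes the extra term when $\mathcal G=\mathcal G^*$. We also do not treat the change-point model, which lies outside (C1) and for which KJF use a different procedure.

## A. Proof of Theorem 2.1

In Sections A and B we divide $Y,\beta,z,d$ and $\hat\beta$ by $\sqrt{2\log p}$. The signals then have magnitudes in $[\sqrt r,a\sqrt r]$, and a test succeeds when $T(F,N)>q(F,N)$. The PE objective becomes $\|\Pi_{I^{pe}}(Y-X\theta)\|^2+\vartheta\|\theta\|_0$.

Since $H=BD'$, the matrix $H$ satisfies (C2) with another constant. In particular, $\|B\|$ and $\|H\|$ are bounded.

### A.1. Proof of Lemma 2.1

Let $\ell\ge h$ and $t=\lfloor\ell/h\rfloor$. Let $u_1,\dots,u_{h'}$, with $h'\le h$, be the roots of $\varphi$, listed with multiplicity. Define polynomials $f_s$ and $f$ by
$$
f_s(u)=\frac1t\sum_{l=0}^{t-1}(u/u_s)^l,\qquad 1-f=\prod_{s=1}^{h'}(1-f_s).
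$$
Then $f$ is real and has degree less than $ht$. Since $f_s(u_s)=1$, the polynomial $\varphi$ divides $1-f$.

Consider the linear map sending $u^l$ to $x_{k+l}$. It sends $u^l\varphi$ to $w_{k+l}$. Writing $f=\sum_l c_lu^l$, we get
$$
x_k-\sum_lc_lx_{k+l}\in\operatorname{span}\{w_k,\dots,w_{k+\ell}\}.
$$

By RCA, the coefficients of each $f_s$ have modulus at most $1/t$, and their moduli sum to at most $1$. Hence every nonempty product of the $f_s$ has coefficients of modulus at most $1/t$, and so $|c_l|\le2^h/t$. For $k$ in the support of $\xi$, (C1) now gives
$$
\|x_k-\Pi_Px_k\|^2\le\Big\|\sum_lc_lx_{k+l}\Big\|^2\le\frac{4^h\cdot 2hA_1}{t}\sum_{l=1}^{ht}l^{-\gamma}.
$$
The right side tends to $0$ as $\ell\to\infty$. The lemma follows because $\|\xi\|_1\le\sqrt{g/c_0}\,\|X\xi\|$. ∎

### A.2. Three deterministic lemmas

**Lemma A.1 (Interference).** *Suppose $|B(i,l)|<t\le1$ for all $i\in P$ and $l\in A\cap S$. Then*
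$$
\|(B\beta_A)^P\|\le C|P|^{1/2}t^{1-1/\alpha},\qquad \|\Pi_PX\beta_A\|\le C|P|^{(\kappa+1)/2}t^{1-1/\alpha}.
$$

*Proof.* Splitting the sum at $|l|=t^{-1/\alpha}$ gives $\sum_{l\in\mathbb Z}\min\{t,A_0(1+|l|)^{-\alpha}\}\le Ct^{1-1/\alpha}$. This proves the first bound. The second follows from (2.1) and RCB. ∎

**Lemma A.2 (Disjoint tests).** *Let $I_t=F_t\cup N_t$, $1\le t\le K$, be sets of size at most $m$, with the $F_t$ pairwise disjoint. Let $P=\bigcup_tI_t^{ps}$. Then*
$$
\sum_{t=1}^KT(F_t,N_t)\le C\|d^P\|^2,
$$
*where $C$ does not depend on $K$.*

*Proof.* First take one set $I=F\cup N$. Write $P_0=I^{ps}$, $\Pi=\Pi_{P_0}$ and
$$
Q=X_I'\Pi X_I=(B^{P_0,I})'(H^{P_0,P_0})^{-1}B^{P_0,I}.
$$
The projection of $Y$ onto $\operatorname{span}(\Pi X_I)$ is $\Pi X_I\tilde\theta$, where
$$
\tilde\theta=Q^{-1}(B^{P_0,I})'(H^{P_0,P_0})^{-1}d^{P_0}. \tag{A.1}
$$
Since $M$ annihilates $\Pi X_N$, we have $T(F,N)=\|M\Pi X_F\tilde\theta^F\|^2\le m\|\tilde\theta^F\|^2$.

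Call a matrix indexed by subsets of $P_0$ *local* if its $(i,k)$ entry is at most $C(1+|i-k|)^{-\alpha}$ in magnitude. Products of local matrices are local, because $|P_0|$ is bounded and $1+|i-k|\le(1+|i-l|)(1+|l-k|)$.

The inverse of a symmetric local matrix with eigenvalues bounded away from $0$ is also local. Indeed, by the Cayley–Hamilton theorem it is a polynomial in the matrix, with bounded degree and bounded coefficients. This applies to $H^{P_0,P_0}$ by RCB. It then applies to $Q$, whose eigenvalues are at least $c_0/4$ by Lemma 2.1.

Thus the matrix in (A.1) is local, and
$$
T(F,N)\le C\sum_{k\in F}\Big(\sum_{i\in I^{ps}}(1+|i-k|)^{-\alpha}|d_i|\Big)^2 .
$$
Enlarge the inner sum to $P$ and add over the disjoint sets $F_t$. Convolution with the summable sequence $(1+|l|)^{-\alpha}$ is bounded on $\ell^2$, which gives the claim. ∎

**Lemma A.3 (Exponents).**

- *(a) $\rho_k^*\le\Psi(0,1,r)\le g\vartheta/2$ for all $k$.*
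- *(b) If $k\in F$ and $|F\cup N|\le m$, then $\rho_k^*\le\psi(F,N)$.*
- *(c) If $x,y\ge0$ and $x^2+\vartheta(n_1-n_0)\le2xy$, then $\vartheta n_0+y^2\ge\Psi(n_0,n_1,x^2)$.*

*Proof.* (a) Take $(V_0,V_1)=(\emptyset,\{k\})$, and note that $\Psi(0,1,r)\le(r+\vartheta)^2/(4r)$.

(b) Let $\xi$ attain $\omega(F,N)$. Split $F$ into sets $F_0$ and $F_1$ of sizes $\lfloor|F|/2\rfloor$ and $\lceil|F|/2\rceil$. Let $\theta^{(0)}_i$ be $-\xi_i$ on $F_0$, $1+|\xi_i|$ on $N$, and $0$ elsewhere. Let $\theta^{(1)}=\theta^{(0)}+\xi$. These vectors have the different supports $V_0=F_0\cup N$ and $V_1=F_1\cup N$, and their nonzero entries have magnitude at least $1$. By (C3), $\varpi^*(V_0,V_1)\le\omega(F,N)$. Now use the monotonicity of $\Psi$.

(c) Put $c=\vartheta(n_1-n_0)$. If $x=0$, then $c\le0$ and the claim is clear. Otherwise $y^2\ge[(x^2+c)_+]^2/(4x^2)$, which is the claim when $c\le0$. When $c>0$, use $(x^2+c)^2/(4x^2)=c+(x^2-c)^2/(4x^2)$. ∎

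### A.3. A sufficient condition for a correct sign

By the decay of $B$ and $H$ and by (2.2), there is an integer $1\le R\le L_p$ such that every edge of $\mathcal G^+$ has length at most $R$. By the definition of $\mathcal G^+$,
$$
i\in\{k\}^{pe}\ \text{ and }\ |B(i,l)|\ge\delta\quad\Longrightarrow\quad k\text{ and }l\text{ are adjacent in }\mathcal G^+. \tag{A.2}
$$
For large $p$ we have $\ell^{ps}\le\ell^{pe}$, so (A.2) also covers $i\in\{k\}^{ps}$.

Let $K$ be a constant integer, chosen in Step 1 below. Define two windows around $j$:
$$
\mathcal J_j=\{k:|k-j|\le mKR\},\qquad \mathcal W_j=\{k:|k-j|\le2mKR\}.
$$
For $I\subset[p]$, let $E_I$ be the span of $\{w_i:i\in I^{ps}\}$ and $\{\Pi_{I^{pe}}x_i:i\in I\}$. Put
$$
s_j=|S\cap\mathcal W_j|,\qquad \zeta_j=\max_{I\subset\mathcal W_j,\ 1\le|I|\le mK}\|\operatorname{Proj}_{E_I}z\|,\qquad \bar\rho_j=\min_{k\in\mathcal W_j}\rho_k^* .
$$

**Lemma A.4.** *There is a constant $K$ such that, for each $\epsilon>0$ and all large $p$, the following holds for every $j$, $\mu$, $b$ and $z$. If*

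- *(i) $s_j\le m$,*
- *(ii) $S\cap\mathcal W_j$ contains no hidden pair, and*
- *(iii) $\vartheta s_j+\zeta_j^2\le\bar\rho_j-\epsilon$,*

*then $\operatorname{sgn}\hat\beta_j=\operatorname{sgn}\beta_j$.*

*Proof.* We drop the subscript $j$ from $\mathcal J,\mathcal W,s,\zeta,\bar\rho$. The $o(1)$ terms below may depend on $K$, but are uniform in $j,\mu,b,z$. By (iii) and Lemma A.3(a), $\zeta^2\le g\vartheta/2$.

**Step 1: fewer than $mK$ nodes of $\mathcal J$ are retained.** Suppose that $K$ successful tests $(F_t,N_t)$ have $F_t\cap\mathcal J\ne\emptyset$. The $F_t$ are disjoint, since a node enters $\mathcal U$ only once. Let $I=\bigcup_t(F_t\cup N_t)$ and $P=I^{ps}$. Then $|I|\le mK$, and $I$ and its $\mathcal G^+$-neighbors lie in $\mathcal W$. By (A.2), $|B(i,l)|<\delta$ for $i\in P$ and $l\notin\mathcal W$.

Write $d=B\beta_{\mathcal W}+B\beta_{\mathcal W^c}+DX'z$. By (i), Lemma A.1 and (2.1),
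$$
\|d^P\|\le\|B\|\,a\sqrt{mr}+o(1)+\|H\|^{1/2}\zeta .
$$
Lemma A.2 therefore gives $Kq_0\le C_*$ for large $p$, where $C_*$ does not depend on $K$. Fix $K>C_*/q_0$. Then fewer than $K$ such tests exist, and $|\mathcal U\cap\mathcal J|<mK$.

**Step 2: every signal in $\mathcal J$ is retained.** Let $k\in S\cap\mathcal J$, and let $I$ be its $\mathcal G$-component in $S$. Any connected set of $m+1$ nodes containing $k$ lies in $\mathcal W$, so (i) gives $|I|\le m$. Hence $I$ is visited in the PS-step, and $I$ and its $\mathcal G^+$-neighbors lie in $\mathcal W$.

If $|B(i,l)|\ge\delta'$ for some $i\in I^{ps}$ and $l\in S\setminus I$, then $l$ and a node of $I$ form a hidden pair. By (A.2) this pair lies in $\mathcal W$, contrary to (ii). So Lemma A.1 gives $\|\Pi_{I^{ps}}X\beta_{I^c}\|=o(1)$.

Suppose $k$ is never retained. When $I$ is visited, we then have $k\in F$ and $T(F,N)\le q(F,N)$. Moreover, $\|MX\beta_I\|$ is the distance from $\Pi_{I^{ps}}X\beta_I$ to $\operatorname{span}(\Pi_{I^{ps}}X_N)$, which is at least $\sqrt{r\tilde\omega(F,N)}$. Therefore
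$$
\sqrt{q(F,N)}\ge\|MY\|\ge\sqrt{r\tilde\omega(F,N)}-\zeta-o(1).
$$
By Lemma A.3(b) and (2.3),
$$
\rho_k^*\le\psi(F,N)\le\vartheta|I|+(\zeta+o(1))^2\le\vartheta s+\zeta^2+o(1).
$$
This contradicts (iii).

**Step 3: cleaning gives the correct sign.** If $j\notin\mathcal U$, then $\beta_j=0=\hat\beta_j$ by Step 2. Otherwise, let $I$ be the $\mathcal G^+$-component of $j$ in $\mathcal U$. Any connected set of $mK$ nodes containing $j$ lies in $\mathcal J$, so Step 1 gives $|I|<mK$. Hence $I$ and its $\mathcal G^+$-neighbors lie in $\mathcal J$.

By Step 2, every signal among these neighbors is retained, and so belongs to $I$. By (A.2), $|B(i,l)|<\delta$ for $i\in I^{pe}$ and $l\in S\setminus I$. Write $\Pi=\Pi_{I^{pe}}$. Since $|I^{pe}|\le mK(2\ell^{pe}+1)$, Lemma A.1 and (2.2) give $\|\Pi X\beta_{I^c}\|=o(1)$.

Suppose the sign at $j$ is wrong. Let $V_0$ and $V_1$ be the supports of $\beta_I$ and $\hat\beta_I$, so that $j\in V_0\cup V_1$. Let $v=\Pi X(\hat\beta_I-\beta_I)$, which lies in $E_I$. The vector $\beta_I$ is feasible in the PE-step. Comparing its objective value with that of $\hat\beta_I$ gives
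$$
\|v\|^2+\vartheta(|V_1|-|V_0|)\le2\langle v,\ z+\Pi X\beta_{I^c}\rangle\le2\|v\|\,(\zeta+o(1)).
$$
By Lemma A.3(c) and $|V_0|\le s$,
$$
\vartheta s+\zeta^2+o(1)\ge\Psi(|V_0|,|V_1|,\|v\|^2). \tag{A.3}
$$
There are two cases.

- If $|V_0\cup V_1|>g$, the right side of (A.3) is at least $g\vartheta/2\ge\rho_j^*$.
- If $|V_0\cup V_1|\le g$, then Lemma 2.1 and (C3) give $\|v\|^2\ge(1-\Delta(\ell^{pe}))^2\,r\varpi^*(V_0,V_1)$. Here $\varpi^*(V_0,V_1)\le4g^2$, as one sees by taking entries $\pm1$. Since $\Psi$ is nondecreasing and Lipschitz in $w$, the right side of (A.3) is at least $\rho_j^*-o(1)$.

Both cases contradict (iii). ∎

### A.4. The union bound

The variables $s_j$ and $\zeta_j$ are independent, and $|\mathcal W_j|\le L_p$. For $0\le s\le m+1$,
$$
\mathbb P(s_j\ge s)\le(|\mathcal W_j|\,p^{-\vartheta})^s\le L_pp^{-s\vartheta}.
$$
The variable $2\zeta_j^2\log p$ is a maximum of at most $L_p$ chi-squared variables, each with at most $mK(2\ell^{ps}+2)$ degrees of freedom. Hence $\mathbb P(\zeta_j^2>x)\le L_pp^{-x}$, uniformly in $x\le g\vartheta/2$.

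Summing over $s=0,\dots,m$, the probability that (i) holds and (iii) fails is at most $L_pp^{\epsilon-\bar\rho_j}$. Let $\Lambda_{p,j}$ be the number of hidden pairs in $\mathcal W_j$. By Lemma A.4,
$$
\mathbb P(\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j)\le L_pp^{-(m+1)\vartheta}+\Lambda_{p,j}\,p^{-2\vartheta}+L_pp^{\epsilon}\sum_{k\in\mathcal W_j}p^{-\rho_k^*},
$$
uniformly in $j$ and $\mu$. Now sum over $j$; each node lies in at most $L_p$ windows. Since $\epsilon>0$ is arbitrary, the factor $p^\epsilon$ can be absorbed into $L_p$. This proves Theorem 2.1. ∎

## B. Proofs of the other results

### B.1. The recommended thresholds

Let $t=\sqrt{\tilde q/(c_0r)}<1/2$, and take $\ell^{ps}$ so large that $\Delta(\ell^{ps})\le1/2-t$. By (C1), $\omega\ge c_0|F|$. By Lemma 2.1, $\sqrt{\tilde\omega}\ge(1/2+t)\sqrt\omega$. Hence
$$
\sqrt{r\tilde\omega}-\sqrt{\tilde q|F|}\ge\tfrac12\sqrt{r\omega}.
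$$
Since $\psi\le\vartheta|I|+r\omega/4$, condition (2.3) holds with $q_0=\tilde q$. ∎

### B.2. Proof of Corollary 2.1

By (A.2), every hidden pair is an edge of $\mathcal G^+$. Thus $\Lambda_p=0$ in case (a), and $\Lambda_p\le L_pp$ in all cases.

In case (b), let $t_p\to\infty$ be a lower bound on the distance between distinct nonadjacent nodes. Take $\delta'=\max\{\delta,\,2A_0(t_p-\ell^{ps})^{-\alpha}\}$. By (C2), $\Lambda_p=0$.

In case (c), $\rho_j^*\le\Psi(0,1,r)\le2\vartheta$. So the extra term is at most $L_p\sum_jp^{-\rho_j^*}$. ∎

### B.3. Proof of Proposition 2.1

**The design.** Use mutually orthogonal blocks of seven columns, and let any leftover columns be orthonormal and orthogonal to all blocks. Within a block, take orthonormal vectors $e_0,\dots,e_7$ and set
$$
x_i=\sigma_ie_0+\sqrt{1-\sigma_i^2}\,e_i,\qquad (\sigma_1,\dots,\sigma_7)=\sqrt{1-\lambda}\,\big(1,\tfrac12,0,0,1,\tfrac12,0\big).
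$$

**The hypotheses.** We have $G\succeq\lambda I$, and $G$ and $B$ are banded with bounded entries. So (C1) and (C2) hold, with $c_0=\lambda$. Since $G(i,i+1)\ge0$ and $G(i,i+2)=0$, we have $B(i,i)\le1$. RCA holds because $\varphi(u)=(1-u)^2$.

For RCB, write $D=D_1^2$, where $D_1$ is the first difference filter. If $\xi$ has $k$ nonzero entries, each of them is a sum of at most $k$ consecutive entries of $D_1'\xi$. Thus $\|\xi\|\le k\|D_1'\xi\|$. The vector $D_1'\xi$ has at most $2k$ nonzero entries, so a second application gives $\lambda_k^*(H)\ge\lambda/(4k^4)$.

For (C3), we may restrict to pairs with $\|X(\theta^{(1)}-\theta^{(0)})\|^2\le4g^2$. Their differences have entries of magnitude at most $2g/\sqrt\lambda$. Wherever the two entries have the same nonzero sign, shift both toward zero until one has magnitude $1$. This shows that $a\ge1+2g/\sqrt\lambda$ suffices.

Finally, $\varpi^*\ge\lambda$ and $\Psi(n_0,n_1,w)\ge w/4$. Hence $\rho_j^*\ge\lambda r/4=5/4$.

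**A pair that is never tested jointly.** Fix a block and number its nodes $1,\dots,7$. The $e_0$ components cancel in $w_1$ and $w_5$, so
$$
w_1\in\operatorname{span}(e_1,e_2,e_3),\qquad w_5\in\operatorname{span}(e_5,e_6,e_7).
$$
Thus $B(1,5)=B(5,1)=H(1,5)=0$, and nodes $1$ and $5$ are not adjacent in $\mathcal G^*$. Since $m=2$, no visited set contains both.

Let $v=x_1-x_5=\sqrt\lambda(e_1-e_5)$, and let $y$ be the component of $x_1$ orthogonal to $x_2$ and $x_6$. With $\varrho=1-\lambda$,
$$
\|y\|^2=1-\frac{\varrho^2/2}{1+\varrho/4}\ge\frac12 .
$$
Both $v$ and $y$ are orthogonal to all columns other than $x_1$ and $x_5$. Also $v'x_1=v'y=\lambda$ and $y'x_1=\|y\|^2$. Put $v_1=\lambda y/\|y\|^2$ and $v_2=v-v_1$. Then
$$
\|v_1\|^2\le2\lambda^2,\qquad \|v_2\|\le\|v\|\le1,\qquad v_2'x_i=0\ \text{ for all } i\ne5. \tag{B.1}
$$

**The bad event.** Take $\mu_1=\sqrt r$ and $\mu_5=-\sqrt r$ in every block. Since $B$ and $H$ are banded, only boundedly many visited sets contain node $1$. Their statistics depend on only boundedly many coordinates of $\beta$. Consider two independent events.

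- Among those coordinates, exactly $1$ and $5$ are signals. This has probability $(1-o(1))p^{-2\vartheta}$.
- The component of $\tilde z=z+\sqrt r\,v_1$ in the direction of $v_1$ lies in $[0,(2\log p)^{-1/2}]$. By the Gaussian density, for large $p$ this has probability at least $(2\pi)^{-1/2}p^{-r\|v_1\|^2}\ge(2\pi)^{-1/2}p^{-10\lambda}$.

Condition on both. Let $I$ be a visited set containing node $1$, and let $\Pi=\Pi_{I^{ps}}$. Then $\Pi Y=\Pi(\sqrt r\,v_2+\tilde z)$. Moreover $\|\Pi\tilde z\|\to0$ in probability, because $\Pi$ has bounded rank.

Let $\Pi X\xi$ be a unit vector, with $\xi$ supported in $I$. Since $5\notin I$, (B.1) and Lemma 2.1 give
$$
|\langle\Pi X\xi,v_2\rangle|=|\langle\Pi X\xi-X\xi,v_2\rangle|\le2\Delta(\ell^{ps}).
$$
So for every split $I=F\cup N$,
$$
\sqrt{T(F,N)}\le2\sqrt r\,\Delta(\ell^{ps})+o_P(1).
$$
Suppose $\ell^{ps}$ is so large that $2\sqrt r\,\Delta(\ell^{ps})<\sqrt{q_0}$. Then, with conditional probability tending to $1$, all these tests fail and the signal at node $1$ is lost. Summing over the $\lfloor p/7\rfloor$ blocks proves the proposition. ∎
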